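\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\ST}{\Sigma_{\mathcal{T}}}
\newcommand{\SQ}{\Sigma_{\mathcal{Q}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large Open XXZ chains with general integrable boundaries:\\[4pt]
the inhomogeneous Baxter equation from linear algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Kitanine, Maillet and Niccoli which
describes the transfer matrix spectrum of the open spin-1/2 XXZ chain by the
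polynomial solutions of an inhomogeneous Baxter equation. Starting from the
standard identities satisfied by the transfer matrix, the proof consists of a
comparison of two characteristic polynomials and a dimension count. It needs no
gauge transformation and no basis of separated variables, and so it also covers
the boundary parameters excluded from the original statement. The implication
from a solution to an eigenvalue requires a non-vanishing condition on the
$Q$-function, which the original proof uses tacitly. We show by examples that
this condition cannot be dropped, and we determine what happens when it fails. A
limit argument extends both implications to arbitrary inhomogeneities, including
the homogeneous chain.
\end{abstract}

\tableofcontents

\section{Introduction}

The open XXZ chain with arbitrary boundary fields has a commuting family of
transfer matrices $\T(\la)$, due to Sklyanin \cite{Skl88}, but in general it has
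no reference state from which to start the usual algebraic Bethe ansatz. Cao,
Yang, Shi and Wang \cite{CaoYSW13} proposed to describe its eigenvalues by a
$T$-$Q$ equation with an additional term, and Nepomechie \cite{Nep13} simplified
their ansatz for the XXX chain. Kitanine, Maillet and Niccoli then derived the
description \cite[Theorem 3.1]{KitMN14}: for a generic inhomogeneous chain of
$\N$ sites, the eigenvalues $\tau(\la)$ correspond to the solutions of
\begin{equation}\label{Baxter}
\tau(\la)Q(\la)=\A(\la)Q(\la-\eta)+\A(-\la)Q(\la+\eta)+F(\la),
\end{equation}
where $\A$ and $F$ are explicit and $Q$ is a polynomial of degree $\N$ in
$\cosh 2\la$.

Their proof has two parts. The first one identifies the spectrum with the
solution set of $\N$ quadratic equations. It is imported from
\cite{Nic12,FalKN14}, where it is obtained by separation of variables (SOV): a
dynamical gauge transformation is applied to the reflection algebra, a basis
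which pseudo-diagonalizes a transformed generator is built, and the action of the
transfer matrix in this basis is computed. The construction breaks down on a set
$N_{SOV}$ of boundary parameters. The second part passes from the quadratic
equations to \eqref{Baxter}, through an explicit linear system for the values of
$Q$ whose determinant is shown not to vanish.

Two later works give other routes to the first part, and they are the closest to
ours. Cao, Yang, Shi and Wang \cite{CaoYSW15} bound the number of solutions of
the quadratic equations by $2^\N$ using B\'ezout's theorem, and compare it with
the number of eigenvalues. This needs $2^\N$ distinct eigenvalues, a property
which they justify for generic parameters on physical grounds, by the breaking of
symmetries. Maillet and Niccoli \cite{MaiN18,MaiN19} generate an SOV basis by the
action of the transfer matrix itself on a covector. They prove that this gives a
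basis for almost all values of the parameters, by an asymptotic analysis of the
rational chain from which the trigonometric case is then deduced.

The purpose of this article is to show that no basis is needed. The interpolation
formula of \cite{MaiN18,MaiN19}, applied to scalar functions only, exhibits every
solution of the quadratic equations as an eigenvalue of one explicit
$2^\N\times2^\N$ matrix. When a suitable boundary parameter is large, the transfer
matrix is close to a triangular matrix with distinct diagonal entries, and this
forces the two matrices to have the same characteristic polynomial. Unlike a count
of distinct solutions or the linear independence of a set of vectors, this identity
survives at every value of the parameter, so no exceptional set appears. The
idea of comparing with $2^\N$ distinct eigenvalues is that of \cite{CaoYSW15},
and degenerating a twist is a classical device in completeness proofs, see
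\cite{TarV95}. For the second part we keep the evaluation points and the leading
coefficients of \cite{KitMN14}, but we replace the determinant by the remark that
$\N$ homogeneous linear equations in $\N+1$ unknowns have a non-zero solution.

One correction to the statement is unavoidable. In \cite{KitMN14} it is asserted
that \emph{every} polynomial solution of \eqref{Baxter} gives an eigenvalue. The
proof cancels values of $Q$ which may be zero, and the assertion is false as it
stands, already for $\N=1$. Unphysical solutions of this kind were pointed out in
\cite{CaoYSW15}, and their removal by fusion relations is discussed in
\cite{JiaLMT26}. We prove the existence and uniqueness of $Q$ for every eigenvalue
as stated in \cite{KitMN14}, and we prove the converse in its exact form.

In Section 2 we fix the notation, recall the known identities, and prove that they
characterize the spectrum. Section 3 contains the main theorem and the
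counterexamples to the unrestricted converse. The proof is complete at that point.
In Section 4 we remove the genericity assumption on the bulk parameters. The
appendix verifies the fusion identities in our normalization.

\section{Transfer matrix spectrum without separation of variables}

\subsection{The open XXZ chain and its transfer matrix}

We use the conventions of \cite{KitMN14}. The bulk parameters are
$\eta,\xi_1,\dots,\xi_\N$ and the boundary parameters are
$\zeta_\pm,\kappa_\pm,\tau_\pm$. They are all complex, and we assume throughout
that $\kappa_\pm\neq0$ and $\sinh\zeta_\pm\neq0$. Let
\begin{gather}
R(u)=\begin{pmatrix}
\sinh(u+\eta)&0&0&0\\ 0&\sinh u&\sinh\eta&0\\
0&\sinh\eta&\sinh u&0\\ 0&0&0&\sinh(u+\eta)\end{pmatrix},\\
k_\pm(u)=\frac1{\sinh\zeta_\pm}\begin{pmatrix}
\sinh(\zeta_\pm+u)&\kappa_\pm e^{\tau_\pm}\sinh2u\\
\kappa_\pm e^{-\tau_\pm}\sinh2u&\sinh(\zeta_\pm-u)\end{pmatrix}.
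\end{gather}
With the index $0$ denoting an auxiliary space $\mathbb C^2$, the monodromy
matrices and the transfer matrix on $(\mathbb C^2)^{\otimes\N}$ are
\begin{gather}
M(\la)=R_{0\N}(\la-\xi_\N-\eta/2)\cdots R_{01}(\la-\xi_1-\eta/2),\qquad
\widehat M(\la)=(-1)^\N\sigma_0^yM^{t_0}(-\la)\sigma_0^y,\label{M}\\
\T(\la)=\tr_0\bigl\{k_+(\la+\eta/2)\,M(\la)\,k_-(\la-\eta/2)\,\widehat M(\la)\bigr\}.
\label{T}
\end{gather}
Choose $\alpha_\pm,\beta_\pm$ such that
\begin{equation}\label{alphabeta}
2\kappa_\pm\sinh\alpha_\pm\cosh\beta_\pm=\sinh\zeta_\pm,\qquad
2\kappa_\pm\cosh\alpha_\pm\sinh\beta_\pm=\cosh\zeta_\pm,
\end{equation}
and set
\begin{gather}
\gamma=\frac{2^{1-\N}\kappa_+\kappa_-}{\sinh\zeta_+\sinh\zeta_-},\qquad
\theta=\tau_--\tau_+,\qquad \omega=\alpha_++\alpha_--\beta_++\beta_-,\\
\mu_+=\frac\eta2,\qquad\mu_-=\frac\eta2+\frac{i\pi}2,\qquad
\zeta_n^{(0)}=\xi_n-\frac\eta2,\qquad\zeta_n^{(1)}=\xi_n+\frac\eta2 .
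\end{gather}
The coefficient of the Baxter equation is
\begin{gather}
\A(\la)=\frac{\sinh(2\la+\eta)}{\sinh2\la}\,g_+(\la)g_-(\la)
\prod_{n=1}^\N\sinh(\la-\zeta_n^{(0)})\sinh(\la+\zeta_n^{(1)}),\label{A}\\
g_\pm(\la)=\frac{\sinh(\la+\alpha_\pm-\eta/2)\cosh(\la\mp\beta_\pm-\eta/2)}
{\sinh\alpha_\pm\cosh\beta_\pm}.
\end{gather}
Note that $\A$ does not depend on $\tau_\pm$.

We write $x=\cosh2\la$. A function of $\la$ is called a \emph{polynomial} if it
is a polynomial in $x$, and degrees and divisibility refer to $x$. Put
$x_n^{(h)}=\cosh2\zeta_n^{(h)}$ and
\begin{equation}
\Pi(\la)=(x^2-\cosh^2\eta)\prod_{n=1}^\N(x-x_n^{(0)})(x-x_n^{(1)}).
\end{equation}
The $2\N+2$ roots of $\Pi$ correspond to the points $\mu_\pm$ and
$\zeta_n^{(h)}$. We call the bulk parameters \emph{generic} if these roots are
pairwise distinct and different from $\pm1$.\footnote{For two different sites
this is the condition $\xi_a\neq\pm\xi_b+r\eta$, $r\in\{-1,0,1\}$, of
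\cite{KitMN14}, read modulo $i\pi$. The remaining conditions keep the evaluation
points apart and away from the poles of $\A$, as the proof in \cite{KitMN14} also
requires. Section~\ref{sec-limit} treats arbitrary bulk parameters.}

\subsection{Known identities}

Let $\mathcal E$ be the set of polynomials of degree at most $\N+2$ in which the
coefficient of $x^{\N+2}$ is $\gamma\cosh\theta$. The following facts are all that
we take from the theory of the model.

\begin{proposition}[\cite{Skl88,Nic12,CaoYSW13}]\label{known}
The operators $\T(\la)$ commute with each other, and $\T(\la)$ is a polynomial of
degree at most $\N+2$ in which the coefficient of $x^{\N+2}$ is the scalar
$\gamma\cosh\theta$. For generic bulk parameters,
\begin{equation}\label{fusion}
\T(\mu_\pm)=\A(\mu_\pm),\qquad
\T(\zeta_n^{(0)})\,\T(\zeta_n^{(1)})=q_n:=\A(-\zeta_n^{(0)})\,\A(\zeta_n^{(1)}),
\quad 1\le n\le\N.
\end{equation}
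\end{proposition}

Commutativity is proved in \cite{Skl88}. For the parity, the asymptotics and the
values at $\mu_\pm$ see \cite[Proposition 2.3]{Nic12}, and for the product identity
see \cite{CaoYSW13}. All of them are collected in \cite[Section 2]{CaoYSW15}. The
identities \eqref{fusion} follow from a short computation with \eqref{T}, which is
recalled in the appendix.

Let $\ST$ be the finite set of eigenvalue functions of $\T(\la)$ on its common
eigenvectors. By Proposition~\ref{known}, every $\tau\in\ST$ lies in $\mathcal E$
and, for generic bulk parameters, satisfies the $\N+2$ \emph{discrete relations}
\begin{equation}\label{discrete}
\tau(\mu_+)=\A(\mu_+),\qquad\tau(\mu_-)=\A(\mu_-),\qquad
\tau(\zeta_n^{(0)})\,\tau(\zeta_n^{(1)})=q_n,\quad 1\le n\le\N.
\end{equation}
By commutativity, each eigenspace of a single matrix $\T(\la)$ contains a common
eigenvector, so the eigenvalues of this matrix are the numbers $\tau(\la)$ with
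$\tau\in\ST$. As $\ST$ is finite, a polynomial $\tau$ therefore satisfies
\begin{equation}\label{criterion}
\tau\in\ST\iff\det\bigl(\tau(\la)-\T(\la)\bigr)=0\ \text{ for infinitely many
values of }x.
\end{equation}

\subsection{Sufficiency of the discrete relations}

The next statement replaces the SOV construction. Outside $N_{SOV}$ it is the
description of the eigenvalues obtained in \cite{FalKN14}.

\begin{proposition}\label{sufficient}
Let the bulk parameters be generic. Then $\ST$ is the set of all
$\tau\in\mathcal E$ which satisfy \eqref{discrete}.
\end{proposition}

\begin{proof}
Let $\tau\in\mathcal E$ satisfy \eqref{discrete}. For each $\h\in\{0,1\}^\N$,
Lagrange interpolation in $x$ at the $\N+2$ points
$\mu_\pm,\zeta_1^{(h_1)},\dots,\zeta_\N^{(h_\N)}$ gives
\begin{equation}\label{Lagrange}
\tau(\la)=f_\h(\la)+\sum_{n=1}^\N\ell_{\h,n}(\la)\,\tau(\zeta_n^{(h_n)}).
\end{equation}
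Here the $\ell_{\h,n}$ are Lagrange polynomials, and $f_\h$ collects the terms
proportional to $\A(\mu_\pm)$ and to $\gamma\cosh\theta$. Neither depends on
$\tau$. Put $v_\h=\prod_{n:\,h_n=1}\tau(\zeta_n^{(0)})$, and let $\h[n]$ be $\h$
with its $n$-th entry flipped. The product $\tau(\zeta_n^{(h_n)})\,v_\h$ equals
$v_{\h[n]}$ if $h_n=0$ and, by \eqref{discrete}, it equals $q_nv_{\h[n]}$ if
$h_n=1$. Multiplying \eqref{Lagrange} by $v_\h$ we get
\begin{equation}\label{L}
\tau(\la)\,v_\h=f_\h(\la)\,v_\h+\sum_{n=1}^\N\ell_{\h,n}(\la)\,q_n^{h_n}\,v_{\h[n]}
=:\bigl(L(\la)v\bigr)_\h ,
\end{equation}
where $L(\la)$ is a $2^\N\times2^\N$ matrix independent of $\tau$. Since
$v_{(0,\dots,0)}=1$, the number $\tau(\la)$ is an eigenvalue of $L(\la)$. This
applies in particular to the elements of $\ST$, so every eigenvalue of $\T(\la)$ is
an eigenvalue of $L(\la)$. By \eqref{criterion} it remains to prove that, for
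infinitely many $x$,
\begin{equation}\label{charpoly}
\det\bigl(z-\T(\la)\bigr)=\det\bigl(z-L(\la)\bigr)\quad\text{for all }z .
\end{equation}

Multiply $e^{\tau_-}$ and $e^{-\tau_+}$ by a parameter $s\neq0$. This leaves $\A$
unchanged, so the resulting matrices $\T_s(\la)$ and $L_s(\la)$ are Laurent
polynomials in $s$. The only entries of the boundary matrices which grow with $s$
are $(k_+)_{21}$ and $(k_-)_{12}$. Since
$\widehat M_{22}(\la)=(-1)^\N M_{11}(-\la)$, formula \eqref{T} gives
\begin{equation}\label{limit}
\lim_{s\to\infty}s^{-2}\,\T_s(\la)
=(-1)^\N2^{\N-1}\gamma e^\theta\,(x^2-\cosh^2\eta)\,M_{11}(\la)M_{11}(-\la).
\end{equation}
If $M'$ is the monodromy matrix of the first $\N-1$ sites, then, as a block matrix
with respect to the last site,
\[
M_{11}(\la)=\begin{pmatrix}\sinh(\la-\zeta_\N^{(0)})\,M'_{11}(\la)&0\\
\sinh\eta\;M'_{21}(\la)&\sinh(\la-\zeta_\N^{(1)})\,M'_{11}(\la)\end{pmatrix}.
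\]
By induction $M_{11}(\la)$ is lower triangular in the spin basis, with diagonal
entries $\prod_n\sinh(\la-\zeta_n^{(h_n)})$. Hence \eqref{limit} is lower
triangular with diagonal entries
\[
\tfrac12\gamma e^\theta\,(x^2-\cosh^2\eta)\prod_{n=1}^\N(x-x_n^{(h_n)}),
\qquad\h\in\{0,1\}^\N,
\]
which are pairwise distinct for all but finitely many $x$. Fix such an $x$. For
large $s$ the matrix $\T_s(\la)$ has $2^\N$ distinct eigenvalues, and all of them
are eigenvalues of $L_s(\la)$. The two characteristic polynomials thus agree for
large $s$. They are Laurent polynomials in $s$, so they agree at $s=1$, which is
\eqref{charpoly}.
\end{proof}

\section{Inhomogeneous Baxter equation}

\subsection{Functions entering the equation}

For a polynomial $P$ and an integer $m$ we define
\begin{gather}
Z_P(\la)=\A(\la)P(\la-\eta)+\A(-\la)P(\la+\eta),\\
c_m=\gamma\bigl[\cosh\theta-\cosh\bigl(\omega+(\N-1-2m)\eta\bigr)\bigr],
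\qquad F(\la)=2^\N c_\N\,\Pi(\la).
\end{gather}
A \emph{$Q$-function} is a polynomial of degree $\N$ with leading coefficient
$2^\N$, and the Baxter equation \eqref{Baxter} reads $\tau Q=Z_Q+F$. The hypothesis
on the boundary parameters is\footnote{This is the condition $Y^{(i,2m)}\neq0$ of
\cite{KitMN14}, where $Y^{(i,2m)}=\theta+(-1)^i(\omega+(\N-1-2m)\eta)$ and
$i\in\{0,1\}$. It has to be read modulo $2\pi i$, because $\T$ and $F$ depend on
$\tau_\pm$ only through $e^{\tau_\pm}$.}
\begin{equation}\label{hyp}
c_m\neq0\qquad\text{for }m=0,\dots,\N-1 .
\end{equation}
The following lemma holds for all bulk parameters.

\begin{lemma}\label{degree}
Let $\tau\in\mathcal E$ and let $P$ be a monic polynomial of degree $m\le\N$. Then
$Z_P$ is a polynomial and
\begin{equation}\label{top}
\tau P-Z_P=c_m\,x^{\N+2+m}+\text{terms of lower degree}.
\end{equation}
If \eqref{hyp} holds and $\Pi$ divides $\tau P-Z_P$, then $m=\N$, and $Q=2^\N P$ is
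the one and only $Q$-function such that $\tau Q=Z_Q+F$.
\end{lemma}

\begin{proof}
The function $\sinh2\la\;Z_P(\la)$ is odd and is a Laurent polynomial in
$e^{2\la}$. So $Z_P$ is a linear combination of the polynomials
$\sinh2j\la/\sinh2\la$. As $\la\to+\infty$,
\[
\A(\pm\la)\sim\tfrac12\gamma\,e^{\pm(\omega+(\N-1)\eta)}x^{\N+2},\qquad
P(\la\mp\eta)\sim e^{\mp2m\eta}x^m,
\]
which gives \eqref{top}. If $m<\N$, then by \eqref{hyp} the polynomial \eqref{top}
is non-zero and has degree less than $2\N+2$, so $\Pi$ does not divide it. If
$m=\N$ and $\Pi$ divides it, then it equals $c_\N\Pi$, which is the Baxter equation
for $2^\N P$. Finally, the difference $D$ of two solutions has degree less than $\N$
and satisfies $\tau D-Z_D=0$, so $D=0$.
\end{proof}

\subsection{The spectrum in terms of $Q$-functions}

As in \cite{KitMN14}, let $\SQ$ be the set of $Q$-functions for which
\[
\tau_Q=(Z_Q+F)/Q
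\]
is a polynomial. The coefficient of $x^{2\N+2}$ in $Z_Q+F$ is
$2^\N\gamma\cosh\theta$ by \eqref{top}, so $\tau_Q\in\mathcal E$ for every
$Q\in\SQ$.

Each discrete relation \eqref{discrete} involves one of the sets $\{\mu_+\}$,
$\{\mu_-\}$, $\{\zeta_n^{(0)},\zeta_n^{(1)}\}$, which we call \emph{blocks}. We say
that $Q$ \emph{vanishes on a block} if it vanishes at every point of that block, and
that $Q$ is \emph{regular} if it vanishes on no block.

\begin{theorem}\label{main}
Let the bulk parameters be generic and let \eqref{hyp} hold.
\begin{itemize}
\item[(i)] For every $\tau\in\ST$ there is exactly one $Q\in\SQ$ such that
$\tau Q=Z_Q+F$.
\item[(ii)] If $Q\in\SQ$ is regular, then $\tau_Q\in\ST$. For an arbitrary
$Q\in\SQ$, we have $\tau_Q\in\ST$ if and only if $\tau_Q$ satisfies the discrete
relation of each block on which $Q$ vanishes.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{A}, the function $\A$ vanishes at $-\mu_\pm$, $\zeta_n^{(0)}$ and
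$-\zeta_n^{(1)}$. Moreover, every polynomial $P$ satisfies
$P(\mu_\pm-\eta)=P(\mu_\pm)$. Hence, for any polynomials $\tau$ and $P$, the values
of $\Delta=\tau P-Z_P$ at the roots of $\Pi$ are
\begin{align}
\Delta(\mu_\pm)&=\bigl(\tau(\mu_\pm)-\A(\mu_\pm)\bigr)P(\mu_\pm),\label{block1}\\
\begin{pmatrix}\Delta(\zeta_n^{(0)})\\ \Delta(\zeta_n^{(1)})\end{pmatrix}
&=\begin{pmatrix}\tau(\zeta_n^{(0)})&-\A(-\zeta_n^{(0)})\\
-\A(\zeta_n^{(1)})&\tau(\zeta_n^{(1)})\end{pmatrix}
\begin{pmatrix}P(\zeta_n^{(0)})\\ P(\zeta_n^{(1)})\end{pmatrix}.\label{block2}
\end{align}
Each block thus carries a square matrix, of size one or two, and its discrete
relation says exactly that this matrix is singular.

(i) If $\tau\in\ST$, all these matrices are singular, so their ranks add up to at
most $\N$. The condition that $\Pi$ divide $\Delta$ therefore amounts to at most $\N$
homogeneous linear equations on $P$. The polynomials of degree at most $\N$ form a
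space of dimension $\N+1$, so this space contains a non-zero solution.
Lemma~\ref{degree} now gives the existence and the uniqueness of $Q$.

(ii) For $\tau=\tau_Q$ and $P=Q$ we have $\Delta=F$, which vanishes at all the roots
of $\Pi$. If $Q$ does not vanish on a block, the matrix of that block annihilates a
non-zero vector, and the corresponding discrete relation holds. Both assertions now
follow from Proposition~\ref{sufficient}.
\end{proof}

\subsection{On the need of a regularity condition}

Statement (ii) cannot be replaced by ``$\tau_Q\in\ST$ for all $Q\in\SQ$''. In the two
examples below the bulk parameters are generic, $\theta$ varies, and all the other
parameters are fixed. Then $Z_Q/Q$ does not change, whereas $F/Q=2^\N c_\N\Pi/Q$ is an
affine function of $\cosh\theta$.

First take $\N=1$ and $Q=2(x-\cosh\eta)$. Both $Z_Q$ and $F$ vanish at $\mu_+$, by
\eqref{block1}, so $Q\in\SQ$. Since $\Pi/Q$ does not vanish at $\mu_+$, the necessary
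condition $\tau_Q(\mu_+)=\A(\mu_+)$ holds for only one value of $\cosh\theta$.

Prescribing the values of $\tau$ at $\mu_\pm$ in advance does not repair the
statement. Take $\N=2$ and $Q=4(x-x_1^{(0)})(x-x_1^{(1)})$. Then $Q\in\SQ$ by
\eqref{block2}, and $\tau_Q(\mu_\pm)=\A(\mu_\pm)$ by \eqref{block1}. But
$\tau_Q(\zeta_1^{(0)})\,\tau_Q(\zeta_1^{(1)})$ has degree exactly two in
$\cosh\theta$, so it equals $q_1$ for at most two values of $\cosh\theta$.

In both examples, for all but finitely many values of $\cosh\theta$, the hypotheses of
\cite[Theorem 3.1]{KitMN14} hold and $Q$ is the unique $Q$-function associated with
$\tau_Q$, yet $\tau_Q\notin\ST$.

\section{Arbitrary inhomogeneities and homogeneous chains}\label{sec-limit}

Theorem~\ref{main} is now proved. We add that its two main assertions pass to all
bulk parameters. For the homogeneous chain this question was left open in
\cite{KitMN14}, and an affirmative answer for generic boundary fields is stated in
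\cite{CaoYSW15}.

We use two textbook facts of complex geometry, see e.g.\ \cite{GriH78}. A bounded
algebraic subset of $\mathbb C^\N$ is finite. If holomorphic maps
$\Phi_k:\mathbb C^\N\to\mathbb C^\N$ converge locally uniformly to $\Phi$, then every
isolated zero of $\Phi$ is a limit of zeros of the $\Phi_k$.

\begin{theorem}\label{all}
Let $\eta,\xi_1,\dots,\xi_\N$ be arbitrary and let \eqref{hyp} hold. Then every
$\tau\in\ST$ equals $\tau_Q$ for exactly one $Q\in\SQ$, and $\tau_Q\in\ST$ for every
regular $Q\in\SQ$.
\end{theorem}

\begin{proof}
Keep the boundary parameters fixed and choose a sequence of generic bulk parameters,
indexed by $k$, which satisfy \eqref{hyp} and tend to the given ones. The coefficients
of $\T$, $\Pi$, $F$ and of the linear map $P\mapsto Z_P$ converge along this sequence.

Let $\tau\in\ST$. The commuting family $\T_k(\la)$ is triangular in some orthonormal
basis. Along a subsequence these bases converge to a basis in which $\T(\la)$ is
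triangular. By \eqref{criterion}, the diagonal entries in such a basis are exactly the
eigenvalue functions. Hence $\tau$ is a limit of eigenvalue functions $\tau_k$ of
$\T_k$. Let $Q_k$ be the $Q$-function of $\tau_k$, and let $P\neq0$ be a limit point of
$Q_k/\|Q_k\|$, for any norm on the coefficients. Divisibility by a monic polynomial of
fixed degree is preserved in the limit, so $\Pi$ divides $\tau P-Z_P$.
Lemma~\ref{degree} gives the first assertion.

For the second one, identify the $Q$-functions with $\mathbb C^\N$. Then $\SQ$ is the
zero set of the polynomial map $\Phi:\mathbb C^\N\to\mathbb C^\N$ which sends $Q$ to
the remainder of $Z_Q+F$ modulo $Q$. We claim that $\SQ$ is bounded. As the degrees
are bounded and $\|Q\|$ is bounded below, there are constants $C,C'$ such that
\[
\|\tau_Q\|\,\|Q\|\le C\,\|\tau_QQ\|=C\,\|Z_Q+F\|\le C'\,\|Q\|\qquad(Q\in\SQ),
\]
so the $\tau_Q$ are bounded. If $\|Q\|\to\infty$ along a sequence in $\SQ$, a limit
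point $(\tau,P)$ of $(\tau_Q,Q/\|Q\|)$ would satisfy $\tau\in\mathcal E$, $P\neq0$,
$\deg P<\N$ and $\tau P=Z_P$, contrary to Lemma~\ref{degree}.

Thus $\SQ$ is finite, and every $Q\in\SQ$ is a limit of zeros $Q_k$ of the
corresponding maps $\Phi_k$. If $Q$ is regular, so is $Q_k$ for large $k$, and
Theorem~\ref{main} gives $\det(\tau_{Q_k}(\la)-\T_k(\la))=0$ for all $\la$. Passing to
the limit and using \eqref{criterion}, we obtain $\tau_Q\in\ST$.
\end{proof}

In particular, writing $Q=2^\N\prod_{a=1}^\N(x-\cosh2\la_a)$, every eigenvalue comes
from a solution of the Bethe equations $Z_Q(\la_a)=-F(\la_a)$, $1\le a\le\N$.
Conversely, a solution for which the $\cosh2\la_a$ are distinct and $Q$ is regular
gives an eigenvalue.

\section*{Conclusion and outlook}

The description of the spectrum by the inhomogeneous Baxter equation follows from the
standard identities of Proposition~\ref{known} by two steps of linear algebra: the
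equality \eqref{charpoly} of characteristic polynomials, and the rank count in the
proof of Theorem~\ref{main}. The set $N_{SOV}$ plays no role in either step. The
argument concerns the eigenvalues only. The SOV method also provides the eigenvectors
and shows that the eigenspaces are one-dimensional. These results are not part of the
theorem considered here, and we have not reproved them. For non-generic bulk
parameters we have also not determined which non-regular elements of $\SQ$ give
eigenvalues. A confluent version of the matrix $L(\la)$ would be a natural tool for
that question.

\appendix
\section{Verification of the identities \eqref{fusion}}

The computation is standard, see \cite{Nic12,CaoYSW13}, and we include it to fix the
signs. Put $u=\la-\eta/2$ and $\rho(u)=\sinh(\eta+u)\sinh(\eta-u)$, and let
$\mathcal P$ be the permutation of $\mathbb C^2\otimes\mathbb C^2$, which commutes with
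$R$. From the explicit matrices and \eqref{alphabeta} one has
\begin{gather}
R(0)=\sinh\eta\;\mathcal P,\qquad R(u)R(-u)=\rho(u),\qquad
k_\pm(u)k_\pm(-u)=g_\pm(\tfrac\eta2+u)\,g_\pm(\tfrac\eta2-u),\label{unit}\\
\tr_0\bigl\{k_{+,0}(u+\eta)\,\mathcal P_{0n}R_{0n}(2u)\bigr\}
=\sinh(2u+2\eta)\,k_{+,n}(u).\label{trace}
\end{gather}
Also $\sigma_0^yR^{t_0}(u)\sigma_0^y=-R(-u-\eta)$, so that
$\widehat M(\la)=R_{01}(u+\xi_1)\cdots R_{0\N}(u+\xi_\N)$.

At $\la=\mu_+$ we have $k_-(0)=1$. At $\la=\mu_-$ we have
$k_-(i\pi/2)=i\coth\zeta_-\,\sigma^z$, and we use
$\sigma_0^zR(u)=-R(u-i\pi)\sigma_0^z$. In both cases the $R$-matrices cancel in pairs
by \eqref{unit}, which leaves
\[
\T(\mu_+)=2\cosh\eta\prod_{n=1}^\N\rho(\xi_n),\qquad
\T(\mu_-)=-2\cosh\eta\coth\zeta_+\coth\zeta_-
\prod_{n=1}^\N\bigl(-\rho(\tfrac{i\pi}2-\xi_n)\bigr).
\]
These are the values $\A(\mu_\pm)$, because $g_\pm(\mu_+)=1$ and
$g_\pm(\mu_-)=\pm\coth\zeta_\pm$.

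By the Yang--Baxter equation, conjugation by
$R_{n,n+1}(\xi_{n+1}-\xi_n)\mathcal P_{n,n+1}$, which is invertible for generic bulk
parameters, exchanges $\xi_n$ and $\xi_{n+1}$ in $M$. By \eqref{M} and \eqref{T} it
does the same in $\T$. It is therefore enough to prove the product identity for
$n=\N$. Write $\xi=\xi_\N$ and, for $a\in\{0,\N\}$,
\[
V_a(u)=R_{a,\N-1}(u-\xi_{\N-1})\cdots R_{a1}(u-\xi_1)\,k_{-,a}(u)\,
R_{a1}(u+\xi_1)\cdots R_{a,\N-1}(u+\xi_{\N-1}).
\]
At $u=\pm\xi$ one of the two factors $R_{0\N}$ in \eqref{T} equals
$\sinh\eta\;\mathcal P_{0\N}$. It turns $V_0$ into $V_\N$, which leaves the trace, and
\eqref{trace} gives
\begin{align*}
\T(\zeta_\N^{(1)})&=\sinh\eta\,\sinh(2\eta+2\xi)\,V_\N(\xi)\,k_{+,\N}(\xi),\\
\T(-\zeta_\N^{(0)})&=\sinh\eta\,\sinh(2\eta-2\xi)\,k_{+,\N}(-\xi)\,V_\N(-\xi).
\end{align*}
By \eqref{unit}, the product of these two operators is the scalar
\[
\sinh^2\eta\,\sinh(2\eta+2\xi)\sinh(2\eta-2\xi)
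\prod_{\epsilon=\pm}g_\epsilon(\tfrac\eta2+\xi)\,g_\epsilon(\tfrac\eta2-\xi)
\prod_{m<\N}\rho(\xi-\xi_m)\,\rho(\xi+\xi_m).
\]
By \eqref{A} this is $\A(\zeta_\N^{(1)})\A(-\zeta_\N^{(0)})=q_\N$. Since $\T$ is even,
\eqref{fusion} follows.

\end{document}
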